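# FRACTIONAL CAUCHY PROBLEMS OF ORDER GREATER THAN ONE

Claude

*Autonomous unpublished manuscript*

A fractional Cauchy problem of order $\beta<1$ is solved by running a Markov process on an inverse stable clock. No such clock exists for $1<\beta\le2$. This paper determines which symmetric Markov processes nevertheless admit a stochastic solution of some order $\beta>1$. The criterion involves only the diagonal of the transition density, and it gives the excess of the critical order over one up to a universal factor. Maximum principles are then proved, for orders slightly above one, for divergence form operators with measurable coefficients in $\mathbb R^d$ and in bounded Lipschitz domains. The range of dimensions is exact in each case.

**1. Introduction.** This paper carries the link between Markov processes and fractional Cauchy problems $\partial_t^\beta u=Lu$ past the order $\beta=1$. The tools are local times, loop erasure, complete Bernstein functions and a saddle point argument. Meerschaert, Nane and Vellaisamy [18] solved these problems on bounded domains for $\beta<1$, and their closing remark proposes the range $1<\beta<2$. Well-posedness in that range is now understood [10, 21]. The question considered here is whether the solutions are still probability densities and, more generally, whether they keep their sign.

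For $\beta<1$ the answer is always yes. If $L$ generates a Markov process $X$, and $E_t$ is an independent inverse $\beta$-stable subordinator, then the densities of $X(E_t)$ solve the problem [2, 3, 18]. Maximum principles also hold in great generality [14]. However, subordination can only lower the order. For $\beta>1$ one can subordinate the wave equation instead [3, 19], but the wave propagator is rarely positive.

The positivity results known to me for $\beta>1$ rest on explicit formulae. For the Laplacian, the fundamental solution is a probability density when $d=1$ and changes sign when $d\ge2$ [7, 23]. Pskhu [20] studied the sign of the related kernels by means of Wright functions. The closest earlier result is that of Kemppainen [9], completing [15]: for $L=-(-\Delta)^{\alpha/2}$ and $1<\beta<2$, positivity holds exactly when $d=1$ and $\beta\le\alpha$. These methods do not extend to variable coefficients, graphs or fractals.

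Section 3 treats a general symmetric Feller process with continuous transition density $p$. Put

$$\theta=\inf_{x,\;t>0}\ \frac{t\,p(t,x,x)}{\int_0^t p(s,x,x)\,ds},\tag{1.1}$$

where the ratio is zero if the integral diverges. Theorem 3.1 shows that a stochastic solution of some order $\beta>1$ exists if and only if $\theta>0$. The supremum $\beta^*$ of these orders satisfies

$$1+c_*\theta\le\beta^*\le\frac1{1-\theta},$$

with a universal constant $c_*>0$. Thus a condition on the diagonal controls the sign of the kernel everywhere. It yields stochastic solutions on the Sierpiński gasket and carpet, and for one-dimensional diffusions with measurable coefficients.

A problem of order $\beta>1$ also has an initial velocity, and it may have a source. Section 4 shows that these terms behave better than the initial value. Let $L$ be uniformly elliptic in divergence form, and let $\beta$ be close to one. In $\mathbb R^d$, nonnegative sources always give nonnegative solutions if and only if $d\le3$. Nonnegative initial velocities do so in every dimension, and also in every bounded Lipschitz domain with Dirichlet boundary conditions; see Corollary 4.2.

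**2. Preliminaries.** Let $S$ be a locally compact separable metric space, and $m$ a Radon measure with full support. Let $L\le0$ be self-adjoint on $L^2(m)$. Assume that $T(t)=e^{tL}$ has a nonnegative, symmetric, jointly continuous kernel $p(t,x,y)$ that satisfies the Chapman–Kolmogorov equation at every point. Then $t\mapsto p(t,x,x)$ is completely monotone, and hence nonincreasing and log-convex. Write $G_\mu=(\mu-L)^{-1}$, with kernel

$$G_\mu(x,y)=\int_0^\infty e^{-\mu t}p(t,x,y)\,dt.$$

Let $1<\beta\le2$, and put $\gamma=1/\beta$ throughout. With the Caputo derivative, the mild solution of

$$\partial_t^\beta u=Lu+F,\qquad u(0)=f,\qquad\partial_tu(0)=g$$

is $u(t)=U(t)f+V(t)g+\int_0^tW(t-s)F(s)\,ds$, where

$$U(t)=E_{\beta,1}(t^\beta L),\qquad V(t)=tE_{\beta,2}(t^\beta L),\qquad W(t)=t^{\beta-1}E_{\beta,\beta}(t^\beta L)$$

and $E_{\beta,b}(z)=\sum_kz^k/\Gamma(b+\beta k)$; see [3]. The Laplace transforms of $U,V,W$ are

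$$\lambda^aG_{\lambda^\beta},\qquad a=\beta-1,\ \beta-2,\ 0,\tag{2.1}$$

respectively. The notation $U\ge0$ means that $U(t)$ preserves positivity for every $t>0$, and likewise for $V$ and $W$.

The problem with $g=F=0$ has a *stochastic solution* if $U\ge0$ and every $U(t)$ preserves integrals. Equivalently, for each probability density $f\in L^2(m)$, the functions $u(t,\cdot)$ are the one-dimensional densities of a stochastic process. Nothing is prescribed about the joint laws at different times.

The following facts on completely monotone (CM) functions can be found in [22]. A function is CM if and only if it is the Laplace transform of a positive measure. The class is closed under products, mixtures, pointwise limits and the substitution $\mu\mapsto\mu^\gamma$. If $\Phi>0$ and $-\Phi'/\Phi$ is CM, then $\Phi$ is CM. Finally, suppose that $k$ is analytic off $(-\infty,0]$, positive on $(0,\infty)$, and has $\operatorname{Im}k\ge0$ in the upper half plane. Then ([22], Chapter 6)

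$$\frac{k'(\mu)}{k(\mu)}=\int_0^\infty\frac{\xi(r)\,dr}{(\mu+r)^2}\qquad\text{for some }0\le\xi\le1.\tag{2.2}$$

Let $\mathcal C$ be the upward contour formed by the arc $|\lambda|=1$, $|\arg\lambda|\le5\pi/9$, and the two rays that leave its ends radially. For $1\le\beta\le6/5$ we have $|\arg\lambda^\beta|\le2\pi/3$ on $\mathcal C$, and the transforms (2.1) can be inverted along $\mathcal C$.

LEMMA 2.1. *Let $k_\beta(y)=-\frac d{dy}E_{\beta,1}(-y)$. There is a universal $C_0$ such that*

$$|k_\beta(y)-e^{-y}|\le C_0(\beta-1)(1+y)^{-2},\qquad y\ge0,\ 1\le\beta\le6/5.$$

PROOF. We have $k_1(y)=e^{-y}$ and

$$k_\beta(y)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^\lambda\lambda^{\beta-1}}{(\lambda^\beta+y)^2}\,d\lambda.$$

On $\mathcal C$ we have $|\lambda^\beta+y|\ge(|\lambda|^\beta+y)/2$. Hence the $\beta$-derivative of the integrand is bounded by a constant times $|e^\lambda||\lambda|^2(1+y)^{-2}$. □

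LEMMA 2.2. *If $U\ge0$, then for all $x$ and $t>0$,*

$$t\,p(t,x,x)\ge(1-\gamma)\int_0^tp(s,x,x)\,ds.$$

*If $W\ge0$, then*

$$t^2p(t,x,x)\ge(1-\gamma)\int_0^ts\,p(s,x,x)\,ds.$$

PROOF. Take $0\le f\in C_c(S)$, and put $P(t)=(T(t)f,f)$ and $R(\mu)=(G_\mu f,f)$. If $U\ge0$, then (2.1) gives $R(\mu)=\mu^{\gamma-1}\Phi(\mu^\gamma)$ with $\Phi$ CM. Hence

$$-R'(\mu)-(1-\gamma)R(\mu)/\mu=-\gamma\mu^{2\gamma-2}\Phi'(\mu^\gamma)$$

is CM. It is the Laplace transform of $tP(t)-(1-\gamma)\int_0^tP(s)\,ds$, which is therefore nonnegative.

If $W\ge0$, then $R(\mu)=\Phi(\mu^\gamma)$ with $\Phi$ CM, and

$$R''(\mu)+(1-\gamma)R'(\mu)/\mu=\gamma^2\mu^{2\gamma-2}\Phi''(\mu^\gamma)$$

is CM. This gives $t^2P(t)\ge(1-\gamma)\int_0^tsP(s)\,ds$. In both cases, let $f\,dm$ tend to the point mass at $x$ and apply Fatou's lemma. □

**3. Stochastic solutions of order greater than one.** In this section, $p$ is the transition density of a Feller process $X$, possibly killed, and $\theta\in[0,1]$ is given by (1.1). The proof of the next theorem expands the Green function over self-avoiding paths. The expansion is the classical formula for the law of a loop-erased walk; see Lawler [11] and Le Jan [12], Chapter 8. The main point is that the determinant in each term remains CM when the order is raised, uniformly over all paths.

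THEOREM 3.1. *There is a universal constant $c_*>0$ with the following properties.*

(a) *If $1<\beta\le2$ and $U\ge0$, then $\beta(1-\theta)\le1$.*

(b) *If $1<\beta\le1+c_*\theta$, then the fractional Cauchy problem of order $\beta$ has a stochastic solution.*

*In particular, a stochastic solution of some order $\beta>1$ exists if and only if $\theta>0$.*

PROOF. Part (a) is contained in Lemma 2.2. For (b), we may assume $\theta>0$. Put $\varepsilon=\beta-1$ and $c_*=\min\{1/8,1/(12C_0)\}$.

STEP 1. We first collect some potential theory. Let $I(t,x)=\int_0^tp(s,x,x)\,ds$. By (1.1), $t^{-\theta}I(t,x)$ is nondecreasing, so

$$I(t,x)\le\theta^{-1}t^\theta p(1,x,x),\qquad t\le1.$$

Since $p(t,x,y)^2\le p(t,x,x)p(t,y,y)$, it follows that $G_\mu(x,y)$ is finite and continuous for $\mu>0$. Consequently ([16], Section 3.6), each point $y$ has a local time $\ell^y$. This is a continuous additive functional, growing only when $X=y$, with

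$$G_\mu(z,y)=\mathbb E_z\int_0^\infty e^{-\mu t}\,d\ell_t^y.$$

For a finite set $A$, let $\tau_A=\inf\{t\ge0:X_t\in A\}$, and define

$$H^A_\mu(z,a)=\mathbb E_z[e^{-\mu\tau_A};X_{\tau_A}=a],\qquad G^A_\mu(z,y)=\mathbb E_z\int_0^{\tau_A}e^{-\mu t}\,d\ell^y_t.$$

Then $H^A_\mu$ is CM in $\mu$. The function $G^A_\mu$ is nonnegative, decreases as $A$ grows, and vanishes if $z\in A$ or $y\in A$. The strong Markov property gives

$$G_\mu(z,y)=G^A_\mu(z,y)+\sum_{a\in A}H^A_\mu(z,a)G_\mu(a,y).\tag{3.1}$$

Let $G_\mu[A]$ be the matrix $(G_\mu(a,b))_{a,b\in A}$. For $0\ne c\in\mathbb C^A$, the function

$$\sum_{a,b}\bar c_ac_b\,p(t,a,b)=\Big\|\sum_bc_b\,p(t/2,b,\cdot)\Big\|_2^2$$

is CM by the spectral theorem. It is not identically zero, because $T(t)f\to f$ pointwise for $f\in C_c(S)$. Thus $c^*G_\mu[A]c=\int(\mu+r)^{-1}\sigma_c(dr)$ for a nonzero measure $\sigma_c$ on $[0,\infty)$.

It follows that $G_\mu[A]$ is analytic and invertible off $(-\infty,0]$. Its inverse $K^A_\mu$ is positive definite for $\mu>0$, and has positive definite imaginary part for $\operatorname{Im}\mu>0$. By (3.1),

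$$H^A_\mu(z,a)=\sum_{b\in A}G_\mu(z,b)K^A_\mu(b,a).\tag{3.2}$$

STEP 2. Put $\Delta_A(\mu)=\det G_\mu[A]$ and $\Delta_\varnothing=1$. Write $A=\{a_1,\dots,a_k\}$ and $A_j=\{a_1,\dots,a_j\}$. Cramer's rule gives $1/\Delta_A=\prod_jK^{A_j}_\mu(a_j,a_j)$, and (2.2) applies to each factor. Hence there is a bounded function $\xi_A\ge0$ such that

$$-\frac{\Delta_A'(\mu)}{\Delta_A(\mu)}=\int_0^\infty\frac{\xi_A(r)\,dr}{(\mu+r)^2}=\int_0^\infty e^{-\mu t}\psi_A(t)\,dt,\qquad\psi_A(t)=t\int_0^\infty\xi_A(r)e^{-rt}\,dr.\tag{3.3}$$

Moreover, $\psi_A\ge\psi_{\{a_1\}}$. We claim that, for every nonempty $A$ and every $t>0$,

$$t\psi_A(t)\ge\theta\int_0^t\psi_A(s)\,ds\qquad\text{and}\qquad\psi_A(t)\ge\theta/4.\tag{3.4}$$

To prove the first inequality, note that $-\partial_\mu G_\mu(a,b)=\int G_\mu(a,z)G_\mu(z,b)\,m(dz)$. Differentiating the determinant, and using (3.2) for $A$ and for $\{a\}$, we get

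$$-\frac{\Delta_A'(\mu)}{\Delta_A(\mu)}=\sum_{a\in A}G_\mu(a,a)\int H^A_\mu(z,a)H^{\{a\}}_\mu(z,a)\,m(dz).$$

Each integral is the Laplace transform of a positive measure $\nu_a$. Therefore $\psi_A=\sum_a\nu_a*p(\cdot,a,a)$ almost everywhere, and

$$t\psi_A(t)\ge\sum_a\int_{[0,t)}(t-s)p(t-s,a,a)\,\nu_a(ds)\ge\theta\int_0^t\psi_A(s)\,ds.$$

By continuity, the resulting inequality holds for every $t$.

For the second inequality, it suffices to take $A=\{a\}$. Write $p(t)=p(t,a,a)$, $I(t)=I(t,a)$ and $\psi=\psi_A$. Then (3.3) says that $tp(t)=(\psi*p)(t)$.

If $s<t$, log-convexity gives $p(2t-s)\le p(t-s)p(2t)/p(t)$. If $t<s<2t$, then $\psi(s)\le2\psi(t)$, because $\psi(s)/s$ is nonincreasing. Hence

$$2tp(2t)=\int_0^{2t}\psi(s)p(2t-s)\,ds\le tp(2t)+2\psi(t)I(t).$$

Since $2tp(2t)\ge\theta I(2t)\ge\theta I(t)$, we obtain $\psi(t)\ge\theta/4$.

STEP 3. Next we show that

$$\Phi_A(\lambda)=\lambda^{\beta-1}\Delta_A(\lambda^\beta)\quad\text{is CM for every nonempty finite }A.\tag{3.5}$$

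The function $t^\beta k_\beta(rt^\beta)$ has Laplace transform $\lambda^{\beta-1}(\lambda^\beta+r)^{-2}$. By (3.3), $-\Phi_A'/\Phi_A$ is therefore the Laplace transform of

$$J(t)=\beta\tau\int_0^\infty\xi_A(r)k_\beta(r\tau)\,dr-\varepsilon,\qquad\tau=t^\beta.$$

The elementary bound $(1+y)^{-2}\le6\int_0^1se^{-ys}\,ds$, together with (3.4), gives

$$\tau\int_0^\infty\frac{\xi_A(r)\,dr}{(1+r\tau)^2}\le\frac6\tau\int_0^\tau\psi_A(s)\,ds\le\frac6\theta\,\psi_A(\tau).$$

Lemma 2.1 now yields

$$J(t)\ge\beta\Big(1-\frac{6C_0\varepsilon}\theta\Big)\psi_A(\tau)-\varepsilon\ge\frac\theta8-\varepsilon\ge0.$$

This proves (3.5).

STEP 4. Fix $x,y\in S$ and a finite set $F$ containing both points. Write $K=K^F_\mu$, and omit $\mu$ when no confusion can arise. For $a\ne b$, (3.2) gives

$$-K(b,a)=K(b,b)H^{F\setminus\{b\}}(b,a)\ge0.$$

Differentiating the inverse matrix gives

$$K'(a,b)=\int H^F(z,a)H^F(z,b)\,m(dz).\tag{3.6}$$

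Thus $-K(a,b)$ is CM for $a\ne b$. For a path $\pi=(\pi_0,\dots,\pi_k)$ of distinct points of $F$, the weight

$$w_\pi=\prod_{i=1}^k\bigl(-K(\pi_{i-1},\pi_i)\bigr)$$

is then CM as well. We identify $\pi$ with its range. For $A\subset F$ and $b,e\in F$,

$$G^A(b,e)=\sum_{\pi:\,b\to e,\ \pi\cap A=\varnothing}w_\pi\,\frac{\Delta_{A\cup\pi}}{\Delta_A}.\tag{3.7}$$

Indeed, by (3.1) and (3.2), the restriction of $G^A$ to $F\setminus A$ is a Schur complement, so it is the inverse of the restriction of $K$. Hence, for $b\ne e$ outside $A$,

$$G^A(b,b)=\frac{\Delta_{A\cup\{b\}}}{\Delta_A},\qquad G^A(b,e)=G^A(b,b)\sum_{b'\in F\setminus(A\cup\{b\})}\bigl(-K(b,b')\bigr)G^{A\cup\{b\}}(b',e).$$

Formula (3.7) follows by induction on $|F\setminus A|$. In particular, $G_\mu(x,y)=\sum_{\pi:x\to y}w_\pi(\mu)\Delta_\pi(\mu)$.

STEP 5. The weights depend on $\mu$, but we show that they can be frozen when $F$ is nearly dense. Fix $\mu_0>0$, and set

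$$R_F(\mu)=\sum_{\pi:x\to y}w_\pi(\mu_0)\Delta_\pi(\mu).$$

By (3.5), $\lambda^{\beta-1}R_F(\lambda^\beta)$ is CM. Each $w_\pi$ is convex and nonincreasing, and each $\Delta_\pi$ is nonincreasing. So for $\mu\ge\mu_0$,

$$0\le R_F(\mu)-G_\mu(x,y)\le(\mu-\mu_0)\,\delta_F,\qquad\delta_F=\sum_{\pi:x\to y}-w_\pi'(\mu_0)\Delta_\pi(\mu_0).\tag{3.8}$$

In estimating $\delta_F$, evaluate all functions at $\mu_0$. Differentiate $w_\pi$ one edge at a time, and cut the path at that edge $(a,b)$. Applying (3.7) to the second piece and then to the first, we get

$$\delta_F=\sum_{a\ne b}K'(a,b)\sum_{\pi:x\to a}w_\pi\Delta_\pi\,G^\pi(b,y)\le\sum_{a,b}K'(a,b)\,G(x,a)\,G^{\{a\}}(b,y).$$

The function $G^{\{a\}}(z,y)=G(z,y)-G(z,a)G(a,y)/G(a,a)$ is a combination of $G(z,y)$ and $G(z,a)$. By (3.1), it satisfies

$$\sum_{b\in F}H^F(z,b)G^{\{a\}}(b,y)=G^{\{a\}}(z,y).$$

Inserting (3.6), we obtain

$$\delta_F\le\int\sum_{a\in F}H^F(z,a)\,G(x,a)\,G^{\{a\}}(z,y)\,m(dz).\tag{3.9}$$

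The integrand is at most $G(x,z)G(z,y)$, which is integrable.

Now let $F$ increase to a countable dense set, and fix $z$. Since $\mathbb E_ze^{-\mu_0\tau_{\{a\}}}=G(z,a)/G(a,a)\to1$ as $a\to z$, we have $\tau_F\downarrow0$ almost surely under $\mathbb P_z$. By right continuity, $X_{\tau_F}\to z$. The function $a\mapsto G(x,a)G^{\{a\}}(z,y)$ is continuous, is bounded by $G(x,x)G(z,y)$, and vanishes at $a=z$. So the integrand in (3.9) tends to zero, and $\delta_F\to0$ by dominated convergence.

By (3.8), $\lambda^{\beta-1}G_{\lambda^\beta}(x,y)$ is a pointwise limit of CM functions on $(\mu_0^\gamma,\infty)$. As $\mu_0$ is arbitrary, it is CM on $(0,\infty)$. Integrating against nonnegative $f(x)g(y)$ and using (2.1), we conclude that $U\ge0$.

STEP 6. It remains to check that mass is conserved. By (1.1), $\mu^\theta G_\mu(y,y)$ is nonincreasing in $\mu$. Hence so is

$$\mu^\theta G_\mu(x,y)=H^{\{y\}}_\mu(x,y)\,\mu^\theta G_\mu(y,y).$$

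For $h=1-T(t)1\ge0$ we have $G_\mu h\le\int_0^\infty(T(s)1-T(s+t)1)\,ds\le t$. Therefore $G_1h\le\mu^\theta t$ for all $\mu<1$, and $h=0$ almost everywhere. Thus $T(t)$ is conservative.

For $0\le f\in L^1\cap L^2$, (2.1) now gives $\|U(t)f\|_1=\|f\|_1$ for almost every $t$. Fatou's lemma shows that every $U(t)$ is an $L^1$ contraction. By separability, the exceptional set of times can then be chosen independently of $f$. Finally, taking Laplace transforms verifies the identity

$$tU(t)+(\beta-1)\int_0^tU(s)\,ds=\beta\int_0^tU(t-s)U(s)\,ds.$$

Applying it to $f$ and integrating over $S$ gives $\|U(t)f\|_1=\|f\|_1$ for every $t$. □

COROLLARY 3.2. *Let $d_s>0$. Suppose that $p(t,x,x)$ is comparable to $t^{-d_s/2}$, or to $\max\{t^{-d_s/2},1\}$, uniformly in $x$ and $t>0$. Then a stochastic solution of some order $\beta>1$ exists if and only if $d_s<2$. Every such order satisfies $\beta\le2/d_s$.*

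PROOF. If $d_s\ge2$, the integral in (1.1) diverges. If $d_s<2$, it is comparable to $tp(t,x,x)$, so $\theta>0$. Since $t^{-\theta}I(t,x)$ stays bounded as $t\to0$, we also have $\theta\le1-d_s/2$. □

REMARK 3.3. The corollary applies to Brownian motion on the Sierpiński gasket and on the planar Sierpiński carpet, where $d_s<2$ [4, 5]. For the symmetric $\alpha$-stable process on the line with $\alpha>1$, we have $\theta=1-1/\alpha$, and Theorem 3.1(a) reads $\beta\le\alpha$. By [9], this bound is attained. Letting $\alpha\downarrow1$ shows that the linear dependence on $\theta$ in (b) is optimal.

REMARK 3.4. Let $E_t$ be the inverse stable subordinator of index $\gamma=1/\beta$. Its density at $s$ has Laplace transform $\mu^{\gamma-1}e^{-s\mu^\gamma}$ in $t$, so $T(t)=\mathbb E[U(E_t)]$. Thus, when $\theta>0$, the Markov process $X$ itself has the one-dimensional laws of a faster process run on an inverse stable clock.

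**4. Maximum principles in $\mathbb R^d$ and in bounded domains.** For diffusions in two or more dimensions there are no local times, and $U$ changes sign. We show that, for orders close to one, a change of sign can occur only near the diagonal. There the three operators can be compared directly with the heat semigroup.

Let $\rho$ be the metric on $S$, and let $v(x,r)<\infty$ be the measure of the ball with center $x$ and radius $r$. Assume that there are an integer $M\ge2$ and a number $\omega\ge0$ such that

$$v(x,2r)\le Mv(x,r),\qquad\omega\,(\operatorname{diam}S)^2\le M,\tag{4.1}$$

with $\omega=0$ if $S$ is unbounded. Assume also that, for all $t>0$,

$$\frac{e^{-M\rho(x,y)^2/t}}{Mv(x,\sqrt t)}\le e^{\omega t}p(t,x,y)\le\frac{Me^{-\rho(x,y)^2/(Mt)}}{v(x,\sqrt t)}.\tag{4.2}$$

These conditions are unchanged when $m$ is multiplied by a constant. They are also unchanged when $(\rho,L,\omega)$ is replaced by $(\rho/l,\,l^2L,\,l^2\omega)$. The latter rescaling divides the time in $U,V,W$ by $l^{2/\beta}$.

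THEOREM 4.1. *Assume (4.1) and (4.2). There are $\beta_0>1$ and $N_0<\infty$, depending only on $M$, such that for $1<\beta\le\beta_0$:*

(a) *the kernels of $U(t)$, $V(t)$ and $W(t)$ are strictly positive wherever $\rho(x,y)^2\ge N_0t^\beta$;*

(b) *$V\ge0$.*

*Suppose in addition that $\omega=0$, and that $v(x,R)\le M(R/r)^dv(x,r)$ for all $r\le R$ and some $d<4$. Then, with $\beta_0$ depending also on $d$:*

(c) *$W\ge0$.*

The proof of (a) splits off a sum of independent geometric variables from the time dependence of $p$, and then applies the saddle point method. The device resembles the extraction of a Bernoulli part in local limit theorems [17]. The exponential weights in Step 3 follow Davies [6].

PROOF. The constants $c,C>0$ depend only on $M$, and may change from line to line.

STEP 1. We begin with resolvent bounds. Write $\rho=\rho(x,y)$ and $\bar p(s)=v(x,\sqrt s)^{-1}e^{-c\rho^2/s}$. The kernel $p_0=e^{\omega t}p$ defines a bounded self-adjoint semigroup. It therefore extends analytically to $\operatorname{Re}z>0$, with

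$$|p_0(z,x,y)|^2\le p_0(\operatorname{Re}z,x,x)\,p_0(\operatorname{Re}z,y,y).$$

On the region $t/2\le|z|\le2t$, $0\le\arg z\le\pi/3$, it is bounded by $C(v(x,\sqrt t)v(y,\sqrt t))^{-1/2}$. On the real side of this region there is an additional factor $e^{-c\rho^2/t}$. The two-constants theorem and (4.1) give $|p_0(z,x,y)|\le C\bar p(|z|)$ for $|\arg z|\le\pi/4$.

For $|\arg\mu|\le2\pi/3$, compute the Laplace integral along the ray $\arg z=-\frac38\arg\mu$. This yields

$$|\partial_\mu^jG_\mu(x,y)|\le C\int_0^\infty s^je^{-c(|\mu|+\omega)s}\,\bar p(s)\,ds,\qquad j=0,1,2.\tag{4.3}$$

Hence $U(t)$, $V(t)$ and $W(t)$ have the kernels

$$Z_a(t,x,y)=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda t}\lambda^aG_{\lambda^\beta}(x,y)\,d\lambda,\qquad a=\beta-1,\ \beta-2,\ 0.\tag{4.4}$$

STEP 2. To prove (a), rescale so that

$$\rho(x,y)=t=n,\qquad v(x,1)=1.$$

Here $n^{2-\beta}$ is the original value of $\rho^2/t^\beta$, so it suffices to treat large $n$. Now $\omega\le M/n^2$, and $e^{-\omega s}\ge1/2$ for $s\le3n$.

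We use a parameter $\eta>0$, chosen small in terms of $M$. Afterwards $n$ is taken large and $\beta-1$ small, independently of each other. Primed constants may depend on $M$ and $\eta$, but not on $n$ or $\beta$. Call a quantity *negligible* if its modulus is at most $C'\exp(-c\eta^{-1/3}n)$. For small $\eta$, multiplication by $e^{Cn}$ preserves negligibility.

Let $B=M^2$. Comparing the two sides of (4.2) gives the kernel inequality

$$T(u)\le C(u'/u)^C\,T(u'),\qquad Bu\le u'\le3n.\tag{4.5}$$

Put $h=\eta/(B-1)$. By (4.5), there is $c_0\in(0,1/2]$, depending only on $M$, such that

$$R=\frac{T(Bh)-c_0T(h)}{1-c_0}\qquad\text{satisfies}\qquad0\le R\le2T(Bh).$$

Let $N=\lfloor\eta^{-1/3}n\rfloor$ and $s_*=4N\eta$, and note that $NBh\le s_*/2$. Write $p(s)=p(s,x,y)$ for $s>0$, and $p(s)=0$ otherwise. Define

$$q(s)=(1-c_0)^{-N}\sum_{j=0}^N\binom Nj(-c_0)^j\,p(s-j\eta).$$

For $\operatorname{Re}\mu>0$ we then have

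$$G_\mu(x,y)=e^{Ng(\eta\mu)}\int_0^\infty e^{-\mu s}q(s)\,ds,\qquad g(w)=\log\frac{1-c_0}{1-c_0e^{-w}}.\tag{4.6}$$

The semigroup property gives

$$q(s)=\bigl[T(s-NBh)R^N\bigr](x,y)\ge0,\qquad s\ge s_*.\tag{4.7}$$

By (4.2), $p(s)\le Ce^{-cn^2/s}$. Hence, for $s\le s_*$,

$$|q(s)|\le C\,3^N\exp(-c\eta^{-2/3}n),$$

which is negligible.

We also need the lower bound

$$q(s)\ge c'e^{-Cn},\qquad n/2\le s\le2n.\tag{4.8}$$

By (4.6), $p(s)=\sum_{j\ge0}\nu_jq(s-j\eta)$, where $(\nu_j)$ is a negative binomial distribution. Since $p(n/(4B))\ge e^{-Cn}$, we have $q(\bar s)\ge e^{-Cn}$ for some $\bar s\le n/(4B)$. Necessarily $\bar s>s_*$. Now apply (4.5) to the first factor in (4.7), with $u=\bar s-NBh$ and $u'=s-NBh$. Here $B\le u'/u\le C'$, and (4.8) follows.

STEP 3. Next we show that $q$ grows exponentially. More precisely, there is $\tau'\ge1$, depending only on $M$ and $\eta$, such that

$$q(s)\le\tfrac12q(s+\tau')+\text{negligible},\qquad s_*\le s\le2n,\tag{4.9}$$

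uniformly in $s$.

For $\Lambda\ge1$, put $\tau=16\Lambda^2$ and $\tau'=4M^2\tau$. Let $u=s-NBh$, $k=\lfloor u/\tau\rfloor$ and $\delta=u/k\in[\tau,2\tau]$. Split $T(\delta)=Q_0+Q_1$, where $Q_1$ is the part of the kernel on pairs at distance greater than $\Lambda\sqrt\tau$. By (4.2),

$$Q_1\le Ce^{-\Lambda^2/(4M)}\,T(\delta+\tau').$$

Choose $\Lambda$ so that the factor on the right is at most $\eta/2$.

Expand $T(u)=(Q_0+Q_1)^k$ into words. The sum of the words with at least $\eta k$ factors $Q_1$ is bounded by

$$\frac1{\eta k}\sum_{i=1}^kT(\delta)^{i-1}Q_1T(\delta)^{k-i}\le\tfrac12T(u+\tau').$$

Their contribution to (4.7) is at most $\frac12q(s+\tau')$.

For the remaining words, put $\kappa=\eta^{-1/2}$ and use the submultiplicative norm

$$\|Q\|=\sup_z\int Q(z,w)e^{\kappa\rho(z,w)}\,m(dw).$$

By (4.1) and (4.2), $\|Q_0\|\le Ce^{\kappa\Lambda\sqrt\tau}$ and $\|Q_1\|\le Ce^{C\kappa^2\tau}$. There are at most $2^k$ words, and $k\le2n/\tau$. So the sum of the remaining words has norm at most $\exp(\kappa n/2+Cn)$.

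Also, $R^N\le2^NT(NBh)$ and $v(y,1)^{-1}\le Cn^C$. Therefore

$$\sup_zR^N(z,y)e^{\kappa\rho(z,y)}\le\exp(C\eta^{-1/3}n).$$

Since $\rho(x,y)=n$, the contribution of these words to (4.7) is at most $\exp(-\kappa n/2+C\eta^{-1/3}n)$. This is negligible, and (4.9) is proved. From now on, let

$$\mu_1=\frac{\log2}{4\tau'}.$$

STEP 4. Substitute $\mu=\lambda^\beta$ in (4.4). The integrand becomes $\gamma e^{n\mu^\gamma}\mu^bG_\mu(x,y)$, with $b=\gamma(a+1)-1\in[-1,0]$. Deform the contour into the segment from $\mu_1-i/\eta$ to $\mu_1+i/\eta$, together with the rays that leave its ends in the directions $e^{\mp2\pi i/3}$, respectively.

When $\beta$ is close to one, $\operatorname{Re}\mu^\gamma\le2$ at the ends of the segment, and $\operatorname{Re}\mu^\gamma$ decreases along the rays. On the rays, (4.3) gives $|G_\mu(x,y)|\le Ce^{-cn\sqrt{|\mu|}}$, with $|\mu|\ge1/\eta$. Their contribution is thus negligible. By (4.6),

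$$\beta Z_a=\int_0^\infty q(s)\,\mathcal I(s)\,ds+\text{negligible},\qquad\mathcal I(s)=\frac1{2\pi i}\int_{\mu_1-i/\eta}^{\mu_1+i/\eta}\mu^be^{\Psi(\mu)-s\mu}\,d\mu,\tag{4.10}$$

where $\Psi(\mu)=n\mu^\gamma+Ng(\eta\mu)$.

We examine $\Psi$ on the rectangle of points $\sigma+i\zeta$ with $\mu_1\le\sigma\le1/\eta$ and $|\zeta|\le1/\eta$. We have

$$g(w)=\sum_{j\ge1}\frac{c_0^j}j\,(e^{-jw}-1).$$

The term $n(\mu^\gamma-\mu)$ and its first three derivatives are bounded on the rectangle by $C'(\beta-1)n$. Hence, for $\beta$ close enough to one, $\Psi''$ and $\Psi'''$ are bounded there by $C'n$, and

$$\frac n2\le\Psi'(\sigma)\le2n,\qquad\Psi''(\sigma)\ge cN\eta^2,\qquad\operatorname{Re}\Psi(\sigma+i\zeta)\le\Psi(\sigma)-cN\eta^2\zeta^2.\tag{4.11}$$

Put $e(s)=\exp(\Psi(\mu_1)-s\mu_1)$. Then $|\mathcal I(s)|\le C'e(s)$ for all $s\ge0$. Since $|\Psi(\mu_1)|\le n$, the range $s\le s_*$ contributes negligibly to (4.10). Moreover, (4.6) and the bound $p(s)\le C$ give

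$$\int_{s_*}^\infty q(s)e(s)\,ds\le C'e^n.\tag{4.12}$$

Let $s\ge s_0:=\Psi'(\mu_1)$, and let $\sigma=\sigma(s)$ minimize the convex function $\Psi(\sigma)-s\sigma$ on $[\mu_1,1/\eta]$. Move the segment in $\mathcal I(s)$ to $\operatorname{Re}\mu=\sigma$. The minimized function decreases on $[\mu_1,\sigma]$, so by (4.11) the two horizontal sides contribute at most $C'e^{-cN}e(s)$ in modulus.

If $s>\Psi'(1/\eta)$, then $\sigma=1/\eta$. The lower bound on $\Psi''$ then gives the same estimate for the new vertical side.

Otherwise $\Psi'(\sigma)=s$. Substitute $\zeta=\zeta'/\sqrt n$ on the vertical side. By (4.11) and the bound on $\Psi'''$, Laplace's method applies uniformly, and this side equals

$$(1+o(1))\,\frac{\sigma^b\,e^{\Psi(\sigma)-s\sigma}}{\sqrt{2\pi\Psi''(\sigma)}}\ \ge\ c'n^{-1/2}e^{\Psi(\sigma)-s\sigma}.$$

The integrals are real by conjugation symmetry. By (4.12), the errors $C'e^{-cN}e(s)$ integrate against $q$ to a negligible amount. We conclude that

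$$\beta Z_a\ge c'n^{-1/2}\int_{s_0}^{\Psi'(1/\eta)}q(s)e^{\Psi(\sigma(s))-s\sigma(s)}\,ds-C'\int_{s_*}^{s_0}q(s)e(s)\,ds-\text{negligible}.\tag{4.13}$$

STEP 5. We compare the two integrals in (4.13). Let $\Delta=\Psi'(2\mu_1)-s_0$, so that $c'n\le\Delta\le2n$. Put

$$s_1=s_0+\Delta-\tau',\qquad J=[s_1,s_1+\tau'),\qquad P=e(s_1)\int_Jq(s)\,ds.$$

By (4.8), $P\ge c'e^{-Cn}$.

For $s\in J$ we have $\sigma(s)\le2\mu_1$, and convexity gives

$$\Psi(\sigma)-s\sigma\ge\Psi(\mu_1)-s\mu_1-(\sigma-\mu_1)(s-s_0).$$

Hence the first integral in (4.13) is at least $cPe^{-\mu_1\Delta}$.

For $s\in[s_*,s_0)$, choose the integer $j$ with $s+j\tau'\in J$. Then $j\tau'\ge\Delta-\tau'$ and $e(s)\le2^{j/4}e(s_1)$. Iterating (4.9) gives

$$q(s)\le2^{-j}q(s+j\tau')+\text{negligible}.$$

Summing over $j$, we see that the second integral in (4.13) is at most $CPe^{-3\mu_1\Delta}$, up to a negligible error. Therefore

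$$\beta Z_a\ge P\bigl(c'n^{-1/2}e^{-\mu_1\Delta}-C'e^{-3\mu_1\Delta}\bigr)-\text{negligible}.$$

For large $n$, the first term is at least $c'e^{-Cn}$, where $C$ does not depend on $\eta$. So $Z_a>0$ once $\eta$ is fixed small enough and $n$ is large. This proves (a), with an $N_0$ that remains valid when $\beta_0$ is decreased.

STEP 6. It remains to consider $\rho^2\le N_0t^\beta$. Rescale so that $t=1$. At $\beta=1$, formula (4.4) for $V$ gives $\int_0^1p(s,x,y)\,ds$. Differentiating that formula in $\beta$ and using (4.3), we obtain

$$\Big|V(1)(x,y)-\int_0^1p(s,x,y)\,ds\Big|\le C(\beta-1)\int_0^\infty e^{-cs/r}\,\bar p(s)\,ds,\qquad r=\frac1{1+\omega}.$$

The last integral is finite for almost every $y$. By (4.1), $\rho^2\le(N_0+M)r$.

Choose $B_1\ge1$ such that $\bar p(s)\le Cp_0(B_1s,x,y)$ for all $s$. The part of the integral over $s\le r/B_1$ is at most $C\int_0^rp(s,x,y)\,ds$. The rest is at most $Cr/v(x,\sqrt r)$, which by (4.2) is at most $C\int_{r/2}^rp(s,x,y)\,ds$. Thus

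$$V(1)(x,y)\ge\bigl(1-C(\beta-1)\bigr)\int_0^1p(s,x,y)\,ds,$$

and (b) follows.

For (c), integrate (4.4) by parts to get

$$W(1)(x,y)=-\frac\beta{2\pi i}\int_{\mathcal C}e^\lambda\lambda^{\beta-1}\,\partial_\mu G_\mu(x,y)\big|_{\mu=\lambda^\beta}\,d\lambda.$$

At $\beta=1$ this is $p(1,x,y)$. Differentiating in $\beta$ and using (4.3) with $j=1,2$, we find

$$|W(1)(x,y)-p(1,x,y)|\le C(\beta-1)\int_0^\infty\frac{se^{-cs}\,ds}{v(x,\sqrt s)}\le\frac{C_d(\beta-1)}{v(x,1)}.$$

The last inequality uses $d<4$. Since $p(1,x,y)\ge M^{-1}e^{-MN_0}/v(x,1)$, part (c) follows. □

Now let $L=\operatorname{div}(a\nabla)$, where the matrix $a(x)$ is symmetric, bounded, measurable and uniformly elliptic. Conditions (4.1) and (4.2) are known in the following three cases.

- In $\mathbb R^d$ they hold with $\omega=0$ and Lebesgue measure, by Aronson [1].
- In a bounded Lipschitz domain $D$ with Neumann conditions they hold in the same form, with $v(x,r)$ comparable to $\min\{r,1\}^d$ [8].
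- In $D$ with Dirichlet conditions, let $\omega$ and $\phi>0$ be the principal eigenvalue and eigenfunction of $-L$, and let $p_D$ be the heat kernel. Then they hold for the measure $\phi^2dx$ and the kernel $p_D(t,x,y)/(\phi(x)\phi(y))$, by Lierl and Saloff-Coste [13], Section 7.

COROLLARY 4.2. *For each of these operators there is $\beta_0>1$ such that, for $1<\beta\le\beta_0$, positivity is preserved exactly as follows.*

| | *Initial value:* $U\ge0$ | *Initial velocity:* $V\ge0$ | *Source:* $W\ge0$ |
|---|---|---|---|
| $\mathbb R^d$, *or $D$ with Neumann conditions* | *if and only if* $d=1$ | *for all* $d$ | *if and only if* $d\le3$ |
| *$D$ with Dirichlet conditions* | *never* | *for all* $d$ | *never* |

*The negative assertions hold for every $\beta\in(1,2]$. In $\mathbb R^d$, the number $\beta_0$ depends only on $d$ and the ellipticity constants.*

PROOF. The positive assertions for $V$ and $W$ follow from Theorem 4.1, since conjugation by $\phi$ preserves positivity. The one for $U$ follows from Theorem 3.1: when $d=1$, the estimate (4.2) with $\omega=0$ bounds $\theta$ from below.

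For the negative assertions, apply Lemma 2.2. In the first row, $p(s,x,x)\ge cs^{-d/2}$ for small $s$. So $\int_0^1p(s,x,x)\,ds$ diverges if $d\ge2$, and $\int_0^1sp(s,x,x)\,ds$ diverges if $d\ge4$. In the second row, $p_D(t,x,x)$ decays exponentially, and both inequalities of the lemma fail for large $t$. □

REMARK 4.3. Corollary 4.2 gives the probabilistic side of the problem raised in [18], Remark 4.7. With Dirichlet conditions in a bounded domain, the killed-process solution of [18] has no positive counterpart for any $\beta>1$. Positivity survives for the initial velocity. Some restriction on $\beta$ is necessary there, because the first eigenfunction is multiplied by $tE_{\beta,2}(-\omega t^\beta)$. This factor equals $\sin(\sqrt\omega\,t)/\sqrt\omega$ at $\beta=2$, and so it changes sign for all $\beta$ near $2$.

REMARK 4.4. Theorem 3.1 determines $\beta^*-1$ only up to a universal factor, and Theorem 4.1 does not give an explicit $\beta_0$. The exact critical order on the Sierpiński gasket remains open, as does the extension of Theorem 3.1(b) to nonsymmetric processes.
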